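\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\M}{{\mathbf M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\db}{\bar\partial_{\M}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[One smooth barrier for $\bar\partial_{\mathbf M}$]
{One smooth barrier and sharp Lipschitz estimates\\
for $\bar\partial_{\mathbf M}$ on a $q$-concave CR manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Polyakov's theorem on the formula
$$f=\db\bR_r(f)+\bR_{r+1}(\db f)+\bH_r(f)$$
on a regular $q$-concave CR manifold, with
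$\bR_r:\Gamma^{p,\alpha}\to\Gamma^{p,\alpha+1}$ bounded and $\bH_r$ compact.
The kernel comes from a single barrier depending smoothly on a conormal
parameter. At each scale, integration in this parameter is the Fourier
transform of a Schwartz function. This gives both the formula and the
estimates.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $\M$ is a compact $C^\infty$ submanifold of a complex manifold
$\mathbf G$ of dimension $n$, given near each of its points by real equations
\begin{equation}\label{manifold}
\rho_1=\dots=\rho_m=0,\qquad
\partial\rho_1\wedge\dots\wedge\partial\rho_m\ne0 .
\end{equation}
Our aim is an elementary proof of the theorem of P.~L.~Polyakov \cite{P2} on
the sharp regularity of homotopy operators for $\db$. We first recall the terms
in which it is stated.

Write $\langle a,b\rangle=\sum a_jb_j$, and in holomorphic coordinates identify
$\partial\rho$ with the vector $(\partial\rho/\partial z_j)_j$. The complex
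tangent space $T^c_z(\M)$ consists of the $w\in\C^n$ with
$\langle\partial\rho_k(z),w\rangle=0$ for all $k$. Let $T''(\M)$ be the bundle
of vectors of type $(0,1)$ tangent to $\M$. Restriction to $T''(\M)$ is a
surjection $\pr$ from complex $r$-forms on $\M$ to $(0,r)$-forms. Its kernel is
locally the ideal generated by $dz_1,\dots,dz_n$, and
$\db\circ\pr=\pr\circ\, d$. We fix a smooth bundle map $\ext$ which is a right
inverse of $\pr$.

The Levi form and the Hessian form of a real function $\rho$ are
$$L_z\rho(w)=\sum_{j,k}\frac{\partial^2\rho(z)}{\partial z_j\partial\bar z_k}
w_j\bar w_k,\qquad
{\mathcal H}_z\rho(w)=L_z\rho(w)+\re\sum_{j,k}
\frac{\partial^2\rho(z)}{\partial z_j\partial z_k}w_jw_k .$$
The manifold $\M$ is \emph{$q$-pseudoconcave} if for every $z\in\M$ and every
unit vector $\xi\in\R^m$ the form $\sum\xi_kL_z\rho_k$ is positive definite on
some $q$-dimensional complex subspace of $T^c_z(\M)$. It is \emph{regular
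$q$-concave} if the same holds for $\sum\xi_k{\mathcal H}_z\rho_k$, with
subspaces that locally depend smoothly on $(z,\xi)$. The second condition
implies the first, because
${\mathcal H}_z\rho(w)+{\mathcal H}_z\rho(iw)=2L_z\rho(w)$.

Call a curve $\gamma:[0,1]\to\M$ \emph{admissible} if $\gamma'\in T^c(\M)$ and
$|\gamma'|,|\gamma''|\le1$. For $0<\beta<2$, $\beta\neq1$, Stein's space
$\Gamma^\beta(\M)$ \cite{S} has the norm
$$\|f\|_{\Gamma^\beta}=\|f\|_{\Lambda^{\beta/2}(\M)}
+\sup_{\gamma\ \mathrm{admissible}}\|f\circ\gamma\|_{\Lambda^\beta([0,1])},$$
where $\Lambda^\beta$ denotes the ordinary H\"older space. The space
$\Gamma^{p,\beta}(\M)$ consists of the functions whose derivatives of order at
most $p$, along arbitrary vector fields on $\M$, belong to $\Gamma^\beta(\M)$.
Smooth functions are multipliers of $\Gamma^\beta$, so the norm can be computed
with a partition of unity and coordinate derivatives. Forms are measured by
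their coefficients.

\begin{theorem}\label{main}
Let $q\ge2$, and let $\M$ be regular $q$-concave or, more generally,
$q$-pseudoconcave. There are linear operators $\bR_r$, $1\le r\le q$, and
$\bH_r$, $1\le r\le q-1$, such that for every integer $p\ge0$ and every
$0<\alpha<1$
$$\bR_r:\Gamma^{p,\alpha}_{(0,r)}(\M)\to\Gamma^{p,\alpha+1}_{(0,r-1)}(\M)
\quad\text{is bounded},$$
$$\bH_r:\Gamma^{p,\alpha}_{(0,r)}(\M)\to\Gamma^{p,\alpha}_{(0,r)}(\M)
\quad\text{is compact},$$
and for all $f\in C^\infty_{(0,r)}(\M)$, $1\le r\le q-1$,
\begin{equation}\label{homotopy}
f=\db\bR_r(f)+\bR_{r+1}(\db f)+\bH_r(f).
\end{equation}
\end{theorem}

For regular $q$-concave $\M$ this is the main theorem of \cite{P2}.
Compactness of $\M$ is implicit there, in the use of a finite covering. The
noncompact case is discussed at the end of Section~\ref{compactness}.

Sharp estimates on hypersurfaces go back to G.~B.~Folland and E.~M.~Stein
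\cite{FS}, and explicit kernels to G.~M.~Henkin \cite{H1}. In higher
codimension, integral formulas with almost sharp estimates were found in
\cite{H2} and \cite{AiH}. The operators of \cite{P1} and \cite{P2} are limits
of integrals over the boundaries of tubes around $\M$. They are estimated term
by term after an expansion of the kernels. Polyakov later reported \cite{P3}
that the barriers of \cite{P1}, which are also used in \cite{P2}, give
compactness of $\bH_r$ only for $r<q-m+1$. In \cite{P3} he changed the barriers
and the scale of spaces.

Kernels on $\M$ itself, under $q$-pseudoconcavity alone, were obtained by
M.~Y.~Barkatou \cite{Ba} from the Bochner--Martinelli formula by means of
wedges and barycentric subdivisions. The construction closest to ours is that
of Barkatou and C.~Laurent-Thi\'ebaut \cite{BL}, whose kernel is a sum of
integrals of Cauchy--Fantappi\`e forms over $2^m$ simplices.
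Laurent-Thi\'ebaut \cite{L} proved sharp anisotropic estimates for it, in
scales where a transversal derivative counts twice. Her proof extends the data
to wedges attached to $\M$. M.-C.~Shaw and L.~Wang \cite{SW} obtained such
estimates from the $L^2$ theory of $\Box_b$, even on abstract CR manifolds. As
noted in \cite{L}, their homotopy formula does not reach the degree $r=q-1$.

What is new here is the proof. We replace the simplices by one barrier which is
smooth in $\xi\in\R^m$, linear in $\xi$ on the diagonal, and homogeneous for
$|\xi|\ge1$. By Euler's identity the amplitude of the kernel then vanishes on
the diagonal and has compact support in $\xi$. The integral in $\xi$ becomes an
ordinary Fourier transform, and the operator becomes an integral of rescaled
Schwartz kernels. The integration never leaves $\M$, no determinant is
expanded, and the case $p>0$ follows by differentiating under the integral
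sign.

Several ingredients are borrowed. For a fixed direction $\xi$ the barrier is
the usual one (cf.\ \cite{AiH}, \cite{Ba}, \cite{P3}). The exponential form of
the Cauchy--Fantappi\`e kernel is that of B.~Berndtsson and M.~Andersson
\cite{BA}. Gaussian approximate identities on CR manifolds originate in
\cite{BT} (cf.\ also \cite{T}). Affine coordinates adapted to a frame are used
in \cite{BG}, and writing an operator as an integral of rescaled Schwartz
kernels is a familiar device (see, e.g., \cite{DS}). The gluing is that of
\cite{P2}. No result of these papers is assumed below.

\section{Construction of $\bR_r$ and $\bH_r$.}\label{construction}

We work near a point $z_0\in\M$, in holomorphic coordinates on $\mathbf G$. The
points $z,\zeta$ always lie on $\M$. We put $w=\zeta-z$ and $N=2n-m=\dim\M$.

\begin{lemma}\label{barrier}
There are a neighborhood $U$ of $z_0$ in $\M$ and a smooth map
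$\eta=\eta(z,\zeta,\xi):U\times U\times\R^m\to\C^n$ with the following
properties.
\begin{itemize}
\item[(a)] $\eta(z,z,\xi)=-2\sum_k\xi_k\,\partial\rho_k(z)$.
\item[(b)] The function $\Phi=\langle\eta,w\rangle$ satisfies
$\re\Phi\ge c|w|^2$ with $c>0$.
\item[(c)] For $|\xi|\ge1$ the map $\eta$ is homogeneous of degree one in
$\xi$, and the forms $d_\zeta\eta_j$, $d\zeta_j$ span a space of dimension at
most $N-q$.
\item[(d)] At the points $(z,z,0)$ the $2n$ forms $d\eta_j$, $dw_j$ are
linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
Take a smooth function $\mu>0$ on $\R^m$ with $\mu(\xi)=|\xi|$ for $|\xi|\ge1$,
and set
$$\rho_\xi=\sum_k\xi_k\rho_k+\tau\mu(\xi)\sum_k\rho_k^2,\qquad\tau>0.$$
For $z\in\M$ let $L=L(z,\xi)$ be the Levi matrix of $\rho_\xi$. The
corresponding form is
\begin{equation}\label{levi}
L(w)=\sum_k\xi_kL_z\rho_k(w)
+2\tau\mu(\xi)\sum_k|\langle\partial\rho_k(z),w\rangle|^2 .
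\end{equation}
Let $z=z_0$ and $|\xi|=1$. The first sum is positive definite on a
$q$-dimensional subspace $V$ of $T^c_z$. The second is nonnegative, with null
space $T^c_z$. Hence for large $\tau$ the form $L$ is positive definite on the
sum of $V$ and a complement of $T^c_z$ in $\C^n$. This persists for larger
$\tau$ and nearby $(z,\xi)$. Since the sphere is compact, we can fix $\tau$,
$\varepsilon>0$ and $U$ so that $L$ has at least $q+m$ eigenvalues
$\ge2\varepsilon$ for $z\in U$, $|\xi|=1$.

For $z\in U$, $\xi\in\R^m$ the spectra of the matrices $L/\mu$ lie in one
compact interval. Choose a real $g\in C_c^\infty(\R)$ which vanishes on
$[2\varepsilon,\infty)$ and satisfies $s+g(s)\ge\varepsilon$ on that interval.
Put
$$B=\mu\,g(L/\mu)=\frac{\mu}{2\pi}\int\hat g(s)\,e^{isL/\mu}\,ds .$$
This hermitian matrix is smooth in $(z,\xi)$, and $L+B\ge\varepsilon\mu$. For
$|\xi|\ge1$ it is homogeneous of degree one in $\xi$ and has rank at most
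$n-m-q$. Define
\begin{equation}\label{eta}
\eta_j=-2\frac{\partial\rho_\xi}{\partial z_j}(z)
-\sum_k\frac{\partial^2\rho_\xi}{\partial z_j\partial z_k}(z)\,w_k
+\sum_kB_{jk}(z,\xi)\,\bar w_k .
\end{equation}
Then (a) is clear, and (c) holds because $n+(n-m-q)=N-q$. Since
$\rho_\xi(\zeta)=\rho_\xi(z)=0$, Taylor's formula gives
$\re\Phi=(L+B)(w)+O(\mu|w|^3)$. This proves (b) after $U$ is shrunk.

For (d), take a complex tangent vector at $(z,z,0)$ in the $2n$ directions
$(\zeta,\xi)$ which is annihilated by all $dw_j$ and $d\eta_j$. We must show
that it is zero. The equations $dw_j=0$ say that it has the form
$\sum\bar a_j\,\partial/\partial\bar\zeta_j+\sum\xi'_k\,\partial/\partial\xi_k$
with $a\in T^c_z$ and $\xi'\in\C^m$. The equations $d\eta_j=0$ then read
$B\bar a=2\sum\xi'_k\partial\rho_k(z)$. Pairing with $a$ gives $B(a)=0$, while
$L(a)=0$ by \eqref{levi}, as $\xi=0$. Hence $a=0$, and then $\xi'=0$ by
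\eqref{manifold}.
\end{proof}

We use the standard notation
$$\omega(\eta)=d\eta_1\wedge\dots\wedge d\eta_n,\qquad
\omega'(\eta)=\sum_j(-1)^{j-1}\eta_j\bigwedge_{k\ne j}d\eta_k,$$
with differentials taken in all the variables $z,\zeta,\xi$. For
$\lambda\ge0$ put
$$\Omega_\lambda=\lambda^ne^{-\lambda\Phi}\,\omega(\eta)\wedge\omega(w),\qquad
\Xi_\lambda=\lambda^{n-1}e^{-\lambda\Phi}\,\omega'(\eta)\wedge\omega(w).$$
We have $d\omega'(\eta)=n\,\omega(\eta)$ and
$d\Phi\wedge\omega'(\eta)\wedge\omega(w)=\Phi\,\omega(\eta)\wedge\omega(w)$.
Therefore
\begin{equation}\label{transgression}
\partial_\lambda\Omega_\lambda=d\,\Xi_\lambda .
\end{equation}

Shrinking $U$, we identify it with a ball in $\R^N$ by a chart defined near
$\overline U$. We write $x,y$ for the coordinates of $z,\zeta$, and $dy,d\xi$
for the coordinate volume forms. For an $r$-form $f$ with compact support in
$U$ define
$$P_\lambda f=\int_{U\times\{|\xi|<2\}}\Omega_\lambda\wedge f(\zeta),\qquad
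K_\lambda f=\int_{U\times\{|\xi|<2\}}\Xi_\lambda\wedge f(\zeta).$$
Here a term $b\,dx^I\wedge dy\wedge d\xi$ is integrated to
$(\iint b\,dy\,d\xi)\,dx^I$, and all other terms are discarded. The fiber has
dimension $2n$, so these forms have degrees $r$ and $r-1$. Regarding a form as
the vector of its coefficients, we can write
$$P_\lambda f(x)=\lambda^{n}\iint e^{-\lambda\Phi}\,b_0\,f(y)\,dy\,d\xi,\qquad
K_\lambda f(x)=\lambda^{n-1}\iint e^{-\lambda\Phi}\,b_1\,f(y)\,dy\,d\xi,$$
where the smooth matrices $b_0(x,y,\xi)$, $b_1(x,y,\xi)$ depend on $r$ but not
on $\lambda$.

\begin{lemma}\label{amplitudes}
\textup{(i)} For every $r$, we have $b_1=0$ if $|\xi|\ge1$ or $x=y$.

\textup{(ii)} $b_0(x,x,0)=J(x)\,\mathrm{Id}$, where $J$ is a nowhere vanishing
function independent of $r$.

\textup{(iii)} If $r<q$, then $b_0=0$ for $|\xi|\ge1$, and for smooth $f$
\begin{equation}\label{flow}
\partial_\lambda P_\lambda f=dK_\lambda f+K_\lambda\,df .
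\end{equation}
\end{lemma}

\begin{proof}
(i) Let $X=\sum\xi_k\,\partial/\partial\xi_k$, and let $\iota_X$ denote
contraction with $X$. By (a) and (c), $X\eta=\eta$ at the points in question.
At these points $\omega'(\eta)=\iota_X\omega(\eta)$, so
$\iota_X\omega'(\eta)=0$ and $\iota_X(\Xi_\lambda\wedge f)=0$. If $\xi\ne0$,
this forces the terms of degree $m$ in $\xi$ to vanish. The points $(x,x,0)$
follow by continuity.

(ii) The functions $\eta_j,w_j$ vanish on the submanifold $\{y=x,\ \xi=0\}$. On
it, their differentials are therefore combinations of the forms $dy_j-dx_j$ and
$d\xi_k$. By (d),
$$\omega(\eta)\wedge\omega(w)=J(x)\bigwedge_{j=1}^N(dy_j-dx_j)\wedge d\xi,
\qquad J(x)\ne0 .$$
The product of this form with $dy^I$ equals its product with $dx^I$. The part
of that product which contains $dy\wedge d\xi$ is
$J\,dx^I\wedge dy\wedge d\xi$.

(iii) Let $|\xi|\ge1$. By (c), every term of a product of forms $d\eta_j$,
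$dw_j$ has degree at most $N-q$ in $\zeta$. Hence $\Omega_\lambda\wedge f$ and
$\Xi_\lambda\wedge f$ have no terms of degree $N$ in $\zeta$. The first fact
says that $b_0=0$. The second says that Stokes' formula for
$\Xi_\lambda\wedge f$ has no boundary term on $|\xi|=2$, so the integral of
$d(\Xi_\lambda\wedge f)$ is $dK_\lambda f$. Finally, $\Xi_\lambda$ has odd
degree, so \eqref{transgression} gives
$\partial_\lambda\Omega_\lambda\wedge f
=d(\Xi_\lambda\wedge f)+\Xi_\lambda\wedge df$.
\end{proof}

We next describe these operators for large $\lambda$. The restrictions
$\theta_k=2i\,\partial\rho_k|_{\M}$ are independent real $1$-forms with common
kernel $T^c(\M)$. Choose a real frame $Z_1,\dots,Z_N$ near $\overline U$ whose
first $N-m$ fields span $T^c(\M)$ and whose last $m$ fields are dual to
$\theta_1,\dots,\theta_m$. Let $E(x)$ be the matrix with columns $Z_j(x)$. By
(a) and (b), for $h=(h',h'')\in\R^{N-m}\times\R^m$ with $x+E(x)h\in U$,
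\begin{equation}\label{phase}
\Phi(x,x+E(x)h,\xi)=i\langle\xi,h''\rangle+S(x,h,\xi),\qquad
\re S\ge c|h|^2 .
\end{equation}
Here $S=\sum S_{jk}(x,h,\xi)h_jh_k$ with smooth $S_{jk}$, by Taylor's formula.

For $v=(u,t)\in\R^{N-m}\times\R^m$ put $\delta\circ v=(\delta u,\delta^2t)$.
This dilation has Jacobian $\delta^{2n}$. An \emph{averaging family} is a
family of operators
\begin{equation}\label{average}
A_\delta f(x)=\int_{\R^N}a_\delta(x,v)\,
f\bigl(x+E(x)(\delta\circ v)\bigr)\,dv,\qquad0<\delta\le1,
\end{equation}
whose \emph{profile} $a_\delta(x,v)$ is smooth in $(\delta,x,v)$ and satisfies
two conditions:
\begin{itemize}
\item each derivative of $a_\delta$ in $(x,v)$ is $O((1+|v|)^{-k})$ for every
$k$, uniformly in $x$ and $\delta$;
\item $a_\delta(x,v)=0$ unless $x$ and $x+E(x)(\delta\circ v)$ lie in a fixed
compact set $\cK\subset U$.
\end{itemize}
Such operators are uniformly bounded in the supremum norm. Differentiating
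\eqref{average}, we get for $f\in C^1$
\begin{equation}\label{commute}
\partial_j(A_\delta f)=A^0_\delta f+\sum_{k=1}^NA^k_\delta(\partial_kf).
\end{equation}
The $A^k_\delta$ are again averaging families. Their profiles are
$\partial_{x_j}a_\delta$ for $k=0$ and
$a_\delta\cdot\bigl(e_j+\partial_jE(x)(\delta\circ v)\bigr)_k$ for $k\ge1$,
where $e_1,\dots,e_N$ is the standard basis of $\R^N$.

\begin{lemma}\label{fourier}
For $b\in C_c^\infty(U\times U\times\R^m)$ let
$$I_\delta f(x)=\delta^{-2n}\iint e^{-\Phi(x,y,\xi)/\delta^2}\,
b(x,y,\xi)f(y)\,dy\,d\xi .$$

\textup{(i)} $I_\delta$ is an averaging family. If $b$ vanishes for $x=y$, then
so is $\delta^{-1}I_\delta$.

\textup{(ii)} For continuous $f$ we have
$\lim_{\delta\to0}I_\delta f(x)=\kappa_0(x)\,b(x,x,0)f(x)$, where
$\kappa_0(x)\ne0$ does not depend on $b$ or $f$.
\end{lemma}

\begin{proof}
(i) Set
$$G_\delta(x,h,\xi)=|\det E(x)|\;b(x,x+\delta E(x)h,\xi)\,
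\exp\Bigl(-\sum S_{jk}(x,\delta h,\xi)h_jh_k\Bigr),$$
extended by zero. On the support of $G_\delta$ the point $(x,\delta h,\xi)$
stays in a fixed compact set. By \eqref{phase}, each derivative of $G_\delta$
in $(x,h,\xi)$ is thus bounded by $C(1+|h|)^ke^{-c|h|^2}$, with $C$ and $k$
independent of $\delta$. If $b$ vanishes for $x=y$, then
$b(x,x+\delta E(x)h,\xi)=\delta\sum\tilde b_j(x,\delta h,\xi)h_j$ with smooth
$\tilde b_j$, and the same bounds hold for $\delta^{-1}G_\delta$.

Substitute $y=x+E(x)(\delta\circ v)$ in $I_\delta f$. Since
$\delta\circ v=\delta\,(u,\delta t)$, formula \eqref{phase} turns $I_\delta$
into \eqref{average} with
\begin{equation}\label{profile}
a_\delta(x,u,t)=\int_{\R^m}e^{-i\langle\xi,t\rangle}\,
G_\delta\bigl(x,(u,\delta t),\xi\bigr)\,d\xi .
\end{equation}
The integrand has fixed compact support in $\xi$. The bounds for $G_\delta$
give rapid decay of $a_\delta$ in $u$, and integration by parts in $\xi$ gives
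rapid decay in $t$. The derivatives of $a_\delta$ in $(x,u,t)$ are integrals of
the same kind. This proves (i).

(ii) Let $Q(x,u,\xi)=\sum_{j,k\le N-m}S_{jk}(x,0,\xi)u_ju_k$, so that
$\re Q\ge c|u|^2$. As $\delta\to0$, the profile \eqref{profile} tends pointwise
to
$$a_0(x,u,t)=|\det E(x)|\int e^{-i\langle\xi,t\rangle}\,
b(x,x,\xi)\,e^{-Q(x,u,\xi)}\,d\xi .$$
By (i) and dominated convergence, $I_\delta f(x)\to f(x)\iint a_0\,dt\,du$.
Fourier inversion in $t$ gives the assertion with
$$\kappa_0(x)=(2\pi)^m|\det E(x)|\int e^{-Q(x,u,0)}\,du .$$
This Gaussian integral is not zero, since its square is $\pi^{N-m}$ divided by
the determinant of the quadratic form $Q(x,\cdot\,,0)$.
\end{proof}

Now put $K=\int_0^\infty K_\lambda\,d\lambda$. Let $f$ be supported in a given
compact subset of $U$, let $\chi\in C_c^\infty(U)$ equal $1$ on that set, and
let $\psi\in C_c^\infty(U)$. For $\lambda\ge1$ substitute
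$\lambda=\delta^{-2}$, so that $\lambda^{-1}|d\lambda|=2\delta^{-1}d\delta$. By
Lemma~\ref{amplitudes}(i), the second assertion of Lemma~\ref{fourier}(i)
applies to the entries of $2\psi(x)b_1(x,y,\xi)\chi(y)$. We obtain
\begin{equation}\label{split}
\psi Kf=\int_0^1\psi K_\lambda(\chi f)\,d\lambda
+\int_0^1A_\delta f\,d\delta ,
\end{equation}
where $A_\delta$ is a matrix of averaging families. The first term is an
operator with a smooth compactly supported kernel. By \eqref{commute}, the
second integral converges in $C^k$ whenever $f\in C^k$.

\begin{proposition}\label{local}
There is a constant $\kappa\ne0$ such that the operators
$R_r=\kappa^{-1}\pr\circ K\circ\ext$ on $(0,r)$-forms satisfy
$$f=\db R_r(f)+R_{r+1}(\db f)\qquad\text{on }U$$
for every smooth $(0,r)$-form $f$ with compact support in $U$ and
$1\le r\le q-1$.
\end{proposition}

\begin{proof}
First let $f$ be an ordinary smooth $r$-form with compact support in $U$, where
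$0\le r<q$. Clearly $P_0f=0$. By Lemma~\ref{amplitudes}(ii),(iii) and
Lemma~\ref{fourier}(ii), applied to the entries of $\psi b_0\chi$, we have
$P_\lambda f\to\kappa f$ pointwise as $\lambda\to\infty$. Here
$\kappa=\kappa_0J$ vanishes nowhere and is independent of $r$. Integrating
\eqref{flow} in $\lambda$, we get
\begin{equation}\label{derham}
\kappa f=dKf+K\,df .
\end{equation}
Apply this to a function $f$ and to $df$, which is allowed since $q\ge2$. It
gives $\kappa f=K\,df$ and $d(\kappa f)=dK\,df=\kappa\,df$. Thus $\kappa$ is
constant.

Since $\omega(w)\wedge d\zeta_j=\omega(w)\wedge dz_j$, we have
$K(d\zeta_j\wedge f)=-dz_j\wedge Kf$. So $K$ preserves the kernel of $\pr$,
which means that $\pr\circ K=\pr\circ K\circ\ext\circ\pr$. For a $(0,r)$-form
$f$ it remains to write \eqref{derham} for $\ext f$ and apply $\pr$.
\end{proof}

\noindent\textbf{Remark.} Away from the diagonal, the kernel of $K$ is the
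integral in $\xi$ of the Cauchy--Fantappi\`e form
$(n-1)!\,\Phi^{-n}\omega'(\eta)\wedge\omega(w)$. The parameter $\lambda$ splits
it into scales.

\medskip
To pass to $\M$, cover it by finitely many such neighborhoods $U_i$, with
operators $R^i_r$. Let $\{\chi_i\}$ be a subordinate partition of unity, and
let $\psi_i\in C_c^\infty(U_i)$ equal $1$ on the support of $\chi_i$. Apply
Proposition~\ref{local} to $\chi_if$, multiply by $\psi_i$ and sum over $i$.
The Leibniz rule gives the following.

\begin{proposition}\label{global}
Formula \eqref{homotopy} holds for $1\le r\le q-1$ with
\begin{align*}
\bR_r(f)&=\sum_i\psi_i\,R^i_r(\chi_if),\\
\bH_r(f)&=\sum_i\Bigl[\psi_i\,R^i_{r+1}(\db\chi_i\wedge f)
-\db\psi_i\wedge R^i_r(\chi_if)\Bigr].
\end{align*}
\end{proposition}

\section{Boundedness of $\bR_r$.}\label{boundedness}

The assertion of Theorem~\ref{main} about $\bR_r$ follows from
Proposition~\ref{global} and the next local estimate.

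\begin{proposition}\label{estimate}
Let $1\le r\le q$, $p\ge0$, $0<\alpha<1$ and $\psi\in C_c^\infty(U)$. For
$(0,r)$-forms $f$ supported in a fixed compact subset of $U$,
$$\|\psi R_r(f)\|_{\Gamma^{p,\alpha+1}}\le C\,\|f\|_{\Gamma^{p,\alpha}} .$$
\end{proposition}

The proof rests on two properties of an arbitrary averaging family $A_\delta$.
Give $Z_j$ the weight $\nu_j=1$ if $j\le N-m$ and $\nu_j=2$ otherwise, so that
$(\delta\circ v)_j=\delta^{\nu_j}v_j$.

\begin{lemma}\label{derivative}
The operators $\delta^{\nu_j}Z_jA_\delta$ form an averaging family.
\end{lemma}

\begin{proof}
Put $h=E(x)^{-1}(y-x)$ and $v=\delta^{-1}\circ h$. Then
$$A_\delta f(x)=\delta^{-2n}\int|\det E(x)|^{-1}a_\delta(x,v)f(y)\,dy .$$
Let $Z_j$ act in $x$, with $y$ fixed. We have $Z_jh=-e_j+C^j(x)h$, where
$C^j=(Z_jE^{-1})E$. Hence
$$\delta^{\nu_j}Z_jv_k=-(e_j)_k
+\sum_l\delta^{\nu_j-\nu_k+\nu_l}\,C^j_{kl}(x)\,v_l .$$
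All the exponents $\nu_j-\nu_k+\nu_l$ are nonnegative. By the chain rule, the
profile of $\delta^{\nu_j}Z_jA_\delta$ is therefore a combination of $a_\delta$
and its first derivatives, with coefficients that are smooth in $x$ and
polynomial in $(\delta,v)$.
\end{proof}

\begin{lemma}\label{oscillation}
For $f\in\Gamma^\alpha(\M)$, $0<\alpha<1$, and $x\in U$,
$$|A_\delta f(x)-f(x)\,A_\delta1(x)|\le C\delta^\alpha\|f\|_{\Gamma^\alpha}.$$
\end{lemma}

\begin{proof}
Let $\|f\|_{\Gamma^\alpha}\le1$. We claim that if $x$ and $y=x+E(x)(u,t)$ lie
in $\cK$, then
\begin{equation}\label{holder}
|f(y)-f(x)|\le C\,(|u|^2+|t|)^{\alpha/2}.
\end{equation}
Fix a small $\varepsilon>0$, depending only on $\cK$ and the frame. The claim
is obvious if $u=0$ or $|u|\ge\varepsilon$. Otherwise let $\gamma$ be the
integral curve of $\varepsilon|u|^{-1}\sum_{j\le N-m}u_jZ_j$ starting at $x$.
It is admissible, and the point $y'=\gamma(|u|/\varepsilon)$ equals
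$x+E(x)(u,0)+O(|u|^2)$. The estimate along $\gamma$ gives
$|f(y')-f(x)|\le C|u|^\alpha$. The $\Lambda^{\alpha/2}$ estimate gives
$|f(y)-f(y')|\le C(|u|^2+|t|)^{\alpha/2}$. This proves \eqref{holder}.

With $\delta\circ v$ in place of $(u,t)$, the right side of \eqref{holder} is
at most $C\delta^\alpha(1+|v|)$. Integrating against $|a_\delta(x,v)|$ proves
the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{estimate}]
By \eqref{split} it is enough to estimate $F=\int_0^1A_\delta f\,d\delta$,
where $A_\delta$ is an averaging family and $f$ is a function. By
\eqref{commute}, each derivative of $F$ of order at most $p$ is a finite sum of
such integrals, applied to derivatives of $f$ of order at most $p$. So we may
assume that $p=0$ and $\|f\|_{\Gamma^\alpha}\le1$. The function $F$ is bounded
and supported in $\cK$.

The function $A_\delta1=\int a_\delta(\cdot\,,v)\,dv$ and each of its
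derivatives are bounded uniformly in $\delta$. Let $W$ be a product of fields
$Z_j$ of total weight $\nu\ge1$. By Lemma~\ref{derivative},
$\delta^\nu WA_\delta$ is an averaging family, and its value on the function
$1$ is $O(\delta^\nu)$. Lemma~\ref{oscillation}, applied to this family, gives
\begin{equation}\label{key}
|WA_\delta f|\le C\delta^{\alpha-\nu}.
\end{equation}

Let $x,x'\in U$ and $\ell=|x-x'|\le1$. By Lemma~\ref{oscillation},
$$|A_\delta f(x)-A_\delta f(x')|\le C(\ell^{\alpha/2}+\delta^\alpha).$$
By \eqref{key}, the same difference is at most $C\ell\,\delta^{\alpha-2}$.
Using the first bound for $\delta\le\sqrt\ell$ and the second for
$\delta>\sqrt\ell$, we get
$$|F(x)-F(x')|\le C\int_0^{\sqrt\ell}\ell^{\alpha/2}\,d\delta
+C\int_{\sqrt\ell}^1\ell\,\delta^{\alpha-2}\,d\delta
\le C\ell^{(\alpha+1)/2}.$$
This bounds $F$ in $\Lambda^{(\alpha+1)/2}(\M)$.

Now let $\gamma$ be admissible, and put $g_\delta=(A_\delta f)\circ\gamma$. In
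$U$ we have $\gamma'=\sum_{j\le N-m}c_j(s)Z_j$, and $c_j,c_j'$ are uniformly
bounded while $\gamma(s)\in\cK$. Thus
$$g_\delta'=\sum c_j\,Z_jA_\delta f,\qquad
g_\delta''=\sum c_j'\,Z_jA_\delta f+\sum c_jc_k\,Z_kZ_jA_\delta f ,$$
where only fields of weight one occur. By \eqref{key},
$|g_\delta'|\le C\delta^{\alpha-1}$ and $|g_\delta''|\le C\delta^{\alpha-2}$.
The first bound is integrable in $\delta$, so $F\circ\gamma$ is bounded in
$C^1$. For $|s-s'|=\ell$ we obtain
$$|(F\circ\gamma)'(s)-(F\circ\gamma)'(s')|
\le C\int_0^\ell\delta^{\alpha-1}\,d\delta
+C\int_\ell^1\ell\,\delta^{\alpha-2}\,d\delta\le C\ell^\alpha .$$
This bounds $F\circ\gamma$ in $\Lambda^{\alpha+1}([0,1])$, uniformly in
$\gamma$.
\end{proof}

\section{Compactness of $\bH_r$.}\label{compactness}

The remaining assertion of Theorem~\ref{main} is contained in the next
proposition.

\begin{proposition}
For $1\le r\le q-1$ the operator $\bH_r$ is bounded from
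$\Gamma^{p,\alpha}_{(0,r)}(\M)$ to $\Gamma^{p,\alpha+1}_{(0,r)}(\M)$ and compact
on $\Gamma^{p,\alpha}_{(0,r)}(\M)$.
\end{proposition}

\begin{proof}
In Proposition~\ref{global}, each term of $\bH_r$ is $R^i_r$ or $R^i_{r+1}$
composed on both sides with multiplication by smooth forms compactly supported
in $U_i$. So boundedness follows from Proposition~\ref{estimate}.

It remains to see that the inclusion
$\Gamma^{p,\alpha+1}\subset\Gamma^{p,\alpha}$ is compact. Let
$\|f\|_{\Gamma^{\alpha+1}}\le1$ and $\sup|f|\le\sigma\le1$. The increment of
$f$ over a distance $\ell\le1$ in $\M$ is at most
$C\min(\sigma,\ell^{1/2})\le C\sigma^{1-\alpha}\ell^{\alpha/2}$. Its increment
over a time $\ell$ along an admissible curve is at most
$C\min(\sigma,\ell)\le C\sigma^{1-\alpha}\ell^\alpha$. Hence
$\|f\|_{\Gamma^\alpha}\le C\sigma^{1-\alpha}$. By the Arzel\`a--Ascoli theorem,
a bounded sequence in $\Gamma^{p,\alpha+1}$ has a subsequence converging in
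$C^p$. Applying the last inequality to the derivatives of differences, we see
that this subsequence is Cauchy in $\Gamma^{p,\alpha}$.
\end{proof}

\noindent\textbf{Remark.} If $\M$ is not compact, use a locally finite covering
by relatively compact sets $U_i$ in Proposition~\ref{global}. Formula
\eqref{homotopy} still holds on all of $\M$. Only finitely many terms meet a
given open set $\M'\Subset\M$, so the boundedness of $\bR_r$ and the
compactness of $\bH_r$ hold after restriction of their values to $\M'$.

\end{document}
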